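\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TS}{\mathcal{S}}
\newcommand{\CPS}{\mathsf{CPS}}
\newcommand{\Var}{\mathcal{V}\mathsf{ar}}
\newcommand{\FPos}{\mathcal{P}\mathsf{os}_{\mathcal{F}}}
\newcommand{\cs}{\hookrightarrow}
\newcommand{\csfrom}{\hookleftarrow}
\newcommand{\pto}{\rightrightarrows}
\newcommand{\pfrom}{\leftleftarrows}
\newcommand{\conv}{\leftrightarrow}
\newcommand{\pconv}{\leftrightarrows}
\newcommand{\lay}{\Rightarrow}
\newcommand{\layfrom}{\Leftarrow}
\newcommand{\fro}{\Rightarrow_{\m{f}}}
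\newcommand{\frofrom}{\Leftarrow_{\m{f}}}

\title{Confluence from Context-Sensitive Termination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In 2006 Gramlich and Lucas extended Newman's Lemma to left-linear systems
that terminate only under context-sensitive rewriting, and asked whether
their assumption of level-decreasingness can be dropped. We prove that it
can: a left-linear term rewrite system that terminates under a canonical
replacement map is confluent if its critical pairs are joinable by
context-sensitive steps. The result extends to a compositional criterion
that needs only relative termination. We also remove the termination
assumption from van Oostrom's criterion for convective replacement maps, and
show that our main theorem fails for such maps.
\end{abstract}

\section{Introduction}

A rewrite system is confluent if any two computations from the same term can
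be brought together again. For terminating term rewrite systems, Newman's
Lemma reduces confluence to joinability of critical pairs~\cite{N42,KB70}.
Systems that define streams or other infinite data do not terminate.
Criteria for them typically restrict the shape of the joining
sequences~\cite{H80,G96} or ask for relative
termination~\cite{HM11,HNvOO19}.

Gramlich and Lucas~\cite{GL06} proposed another way. Many such systems
terminate once certain arguments, such as the tail of a stream, are
\emph{frozen}. The restricted relation is called context-sensitive
rewriting~\cite{L98,L20}. They proved that, for left-linear systems and
canonical replacement maps, context-sensitive termination and
context-sensitive joinability of critical pairs imply confluence of the
\emph{unrestricted} relation. Their theorem assumes that the rules are
\emph{level-decreasing}, which excludes a rule as basic as
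$\m{from}(x) \to x : \m{from}(\m{s}(x))$. They posed the necessity of this
assumption as an open problem. To our knowledge, the best result since then
is van Oostrom's~\cite{vO23}. It covers that rule when the argument of
$\m{from}$ can be frozen, but it requires the context-sensitive relation
itself to be confluent. This requirement fails in general as soon as a rule
moves a variable from an active position to a frozen one.

In this paper we settle the problem: level-decreasingness can be dropped,
and no condition has to take its place (Theorem~\ref{thm:main}).

The proof adapts the method of Shintani and Hirokawa~\cite{SH24}. They apply
decreasing diagrams to parallel steps, reserve the least label for a
confluent subsystem, and order the other labels by relative termination of
the steps in critical peaks. Their labels are whole terms, so they need
termination in every context. We label a parallel step by an ordinal bound
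on its \emph{redexes}. Such a label does not change when a rule moves a
redex into or out of a frozen argument, and so levels play no role. The
argument remains compositional. It yields a common generalization of our
main theorem, the criterion by critical pair systems~\cite{HM11}, and the
compositional orthogonality criterion of~\cite{SH24}.

Van Oostrom's criterion also admits a larger class of replacement maps, the
convective ones. For these we show that confluence of context-sensitive
rewriting implies confluence without any termination assumption. A
counterexample shows that our main theorem does not extend to them.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:level} states
the problem and the known results. Section~\ref{sec:rank} proves an abstract
criterion. From it we derive the solution in Section~\ref{sec:main} and its
compositional form in Section~\ref{sec:cps}. Convective maps are the subject
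of Section~\ref{sec:convective}. Related work is discussed in
Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:prelim}

We use the standard terminology of term rewriting~\cite{BN98}. Term rewrite
systems (TRSs) may be infinite, and variants of a rule are identified. The
set of function positions of $t$ is $\FPos(t)$, and $\epsilon$ is the root
position. For relations $\to_1$ and $\to_2$, the relation
${\to_1}/{\to_2}$ is $\to_2^* \cdot \to_1 \cdot \to_2^*$. It terminates
exactly when $\to_2^* \cdot \to_1$ does. The subscript $\RR$ is omitted from
arrows when no confusion can arise.

A \emph{parallel step} $s \pto^P_\RR t$ contracts one redex at each position
in a set $P$ of pairwise parallel positions. The set may be empty, and
${\to_\RR} \subseteq {\pto_\RR} \subseteq {\to_\RR^*}$ holds. For
substitutions, $\sigma \pto \tau$ means $x\sigma \pto x\tau$ for all
variables $x$. It implies $t\sigma \pto t\tau$ for every term $t$.

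\begin{defi}[\cite{G96}]
Let $\ell \to r$ be a rule of $\RR$, let $P \subseteq \FPos(\ell)$ be a
non-empty set of parallel positions, and let $\ell_p \to r_p$ be a rule of
$\RR$ for each $p \in P$. Assume that these rules are renamed apart, and
that $\ell_\epsilon \to r_\epsilon$ is not a variant of $\ell \to r$ if
$P = \{\epsilon\}$. If $\delta$ is a most general unifier of
$\{\ell_p \approx \ell|_p\}_{p \in P}$, then
\[
(\ell[r_p]_{p \in P})\delta \pfrom^P \ell\delta \to^\epsilon r\delta
\]
is a \emph{parallel critical peak} with \emph{root rule} $\ell \to r$. It is
a \emph{critical peak} if $P$ is a singleton, and an \emph{overlay} if
$P = \{\epsilon\}$. The two ends of a critical peak form a \emph{critical
pair}.
\end{defi}

We regard the rules and positions as part of the peak, and identify peaks up
to renaming. For each $p \in P$, a parallel critical peak \emph{contains}
the critical peak formed by its root rule and its rule at $p$.

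A \emph{replacement map} $\mu$ assigns a set
$\mu(f) \subseteq \{1,\dots,n\}$ to each $n$-ary symbol $f$~\cite{L98}. The
\emph{level} of a position $p$ in $t$ is the number of times the path from
the root to $p$ enters an argument $i$ of a symbol $f$ with
$i \notin \mu(f)$. Positions of level $0$ are \emph{active} and all others
are \emph{frozen}. The level of $p$ depends only on the symbols strictly
above $p$. Moreover, $pq$ is active in $t$ if and only if $p$ is active in
$t$ and $q$ is active in $t|_p$.

We write $s \cs_\RR t$ for a step at an active position. This relation is
closed under substitutions and under contexts whose hole is active. The TRS
$\RR$ is \emph{$\mu$-terminating} if $\cs_\RR$ terminates. Two terms are
\emph{$\mu$-joinable} if they have a common $\cs_\RR^*$-reduct.

\begin{defi}
A replacement map is \emph{canonical} for $\RR$ if all function positions of
all left-hand sides are active. It is \emph{convective} for $\RR$ if $p$ is
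active in $s$ for every critical peak $t \leftarrow^p s \to^\epsilon u$.
\end{defi}

Every canonical map is convective.

\section{Level-Decreasingness}
\label{sec:level}

We recall the two known criteria in our notation. Neither is used in our
proofs.

\begin{defi}[\cite{GL06}]
The level of a variable in a term is the maximal level of its occurrences.
A TRS is \emph{level-decreasing} if, for every rule $\ell \to r$ and every
$x \in \Var(r)$, the level of $x$ in $r$ is at most its level in $\ell$.
\end{defi}

\begin{thm}[\cite{GL06}]
\label{thm:GL}
Let $\mu$ be canonical for a left-linear TRS $\RR$. If $\RR$ is
level-decreasing and $\mu$-terminating, and its critical pairs are
$\mu$-joinable, then $\RR$ is confluent.
\end{thm}

\begin{prob}[\cite{GL06}]
\label{prob:GL}
Does Theorem~\ref{thm:GL} hold without level-decreasingness?
\end{prob}

Van Oostrom obtained the Z-property, and hence confluence, from the
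following hypotheses.

\begin{thm}[\cite{vO23}]
\label{thm:vO}
Let $\mu$ be convective for a left-linear TRS $\RR$. If $\cs_\RR$ is
terminating and confluent, then $\RR$ is confluent.
\end{thm}

Suppose that each variable that is active in a left-hand side has only
active occurrences in the right-hand side. Then $\mu$-joinability of the
critical pairs gives local confluence of $\cs_\RR$~\cite{L98}. So
Theorem~\ref{thm:vO} subsumes Theorem~\ref{thm:GL}, and reduces
level-decreasingness to its restriction to level $0$. The remaining case is
that of rules that freeze an active variable. It cannot always be avoided by
choosing $\mu$ differently.

\begin{exa}
\label{ex:from}
Consider the left-linear TRS $\RR$:
\begin{align*}
1\colon\ & \m{from}(x) \to x : \m{from}(\m{s}(x)) &
4\colon\ & \m{s}(\m{p}(x)) \to x \\
2\colon\ & \m{hd}(x : y) \to x &
5\colon\ & \m{p}(\m{s}(x)) \to x \\
3\colon\ & \m{tl}(x : y) \to y &
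6\colon\ & \m{hd}(\m{from}(\m{s}(x))) \to \m{s}(\m{hd}(\m{from}(x)))
\end{align*}
Let $\mu$ be any convective map for which $\RR$ is $\mu$-terminating.
Rule~4 overlaps rule~6 at position $1 \cdot 1$, so $1 \in \mu(\m{from})$.
Termination of rule~1 forces $2 \notin \mu(:)$. Hence rule~1 is not
level-decreasing. Furthermore, the ends of
\[
x : \m{from}(\m{s}(x))
\csfrom \m{from}(x)
\csfrom \m{from}(\m{s}(\m{p}(x)))
\cs \m{s}(\m{p}(x)) : \m{from}(\m{s}(\m{s}(\m{p}(x))))
\]
are not $\mu$-joinable, because their tails are different and frozen. Thus
no replacement map makes Theorem~\ref{thm:GL} or Theorem~\ref{thm:vO}
applicable.
\end{exa}

\section{Decreasing Diagrams with Ranked Redexes}
\label{sec:rank}

This section gives a criterion that does not mention replacement maps. Let
$\{\to_\alpha\}_{\alpha \in I}$ be a family of relations and $>$ a
well-founded order on $I$. Let $\curlyvee\alpha$ be the set of labels less
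than $\alpha$, and let $\curlyvee\alpha\beta$ be
$(\curlyvee\alpha) \cup (\curlyvee\beta)$. A peak
$b \leftarrow_\alpha a \to_\beta c$ is
\emph{decreasing}~\cite{vO94,vO08} if
\[
b \conv^*_{\curlyvee\alpha} \cdot \to^=_\beta \cdot
\conv^*_{\curlyvee\alpha\beta} \cdot \leftarrow^=_\alpha \cdot
\conv^*_{\curlyvee\beta} c ,
\]
where a set in a subscript denotes the union over its labels. We need the
confluence case of the principle of Shintani and Hirokawa.

\begin{thm}[{\cite[Theorem~4.2]{SH24}}]
\label{thm:ddc}
Suppose that $I$ has a least element $\bot$ and that $\to_\bot$ is
confluent. If every peak $\leftarrow_\alpha \cdot \to_\beta$ with
$(\alpha,\beta) \neq (\bot,\bot)$ is decreasing, then
$\bigcup_{\alpha \in I} {\to_\alpha}$ is confluent.
\end{thm}

Our labels are ranks of redexes.

\begin{defi}
A \emph{rank function} for a TRS $\RR$ is a map $\rho$ from terms to
ordinals such that $s \to_\RR t$ implies $\rho(s) \geqslant \rho(t)$. Let
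$\CC \subseteq \RR$. An $\RR$-step is \emph{below} an ordinal $\alpha$ if it
uses a rule of $\CC$ or contracts a redex of rank less than $\alpha$. A
critical peak $t \leftarrow s \to u$ is \emph{descending} for $\rho$ and
$\CC$ if, for every substitution $\sigma$, the terms $t\sigma$ and $u\sigma$
are connected by a conversion whose steps are all below $\rho(s\sigma)$.
\end{defi}

A subterm may have a larger rank than the whole term. This freedom is what
lets us treat frozen arguments. The next definition divides the critical
peaks between a subsystem and a rank function.

\begin{defi}
\label{def:complement}
Let $\CC \subseteq \RR$. A set $\DD$ of critical peaks of $\RR$
\emph{complements} $\CC$ if
\begin{enumerate}
\item[(i)] every member of $\DD$ is an overlay or has its root rule outside
$\CC$, and
\item[(ii)] every parallel critical peak $t \pfrom s \to u$ of $\RR$ that
contains no member of $\DD$ satisfies $t \conv^*_\CC u$.
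\end{enumerate}
\end{defi}

In particular, the set of all critical peaks complements the empty system.

The following lemma is a form of \cite[Lemma~3.11]{SH24} that keeps track of
the contracted redexes. Given a set $X$ of root steps, we write $\pto_X$ for
the parallel steps in which every contraction belongs to $X$.

\begin{lem}
\label{lem:peak}
Let $\RR$ be left-linear. Consider a peak $t \pfrom^P s \to^\epsilon u$
whose right step uses $\ell \to r$, and let
$X = \{ s|_p \to t|_p \mid p \in P \}$. One of the following holds.
\begin{enumerate}
\item[(a)] Either $t = u$, or $t \to^\epsilon v \pfrom_X u$ for some $v$,
where the root step uses $\ell \to r$.
\item[(b)] There are a parallel critical peak
$\Gamma\colon t_0 \pfrom^{P_0} s_0 \to^\epsilon u_0$ with root rule
$\ell \to r$ and $P_0 \subseteq P$, and substitutions $\sigma \pto_X \tau$,
such that $s = s_0\sigma$, $u = u_0\sigma$, and $t = t_0\tau$. Moreover, for
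each $p \in P_0$ the peak $s[t|_p]_p \leftarrow s \to u$ is an instance of
the critical peak that $\Gamma$ contains at $p$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P_0 = P \cap \FPos(\ell)$, and let $\ell_p \to r_p$ be the rule used at
$p \in P_0$. After renaming the rules apart, there is one substitution
$\sigma$ with $s = \ell\sigma$ and $s|_p = \ell_p\sigma$ for all
$p \in P_0$. Then $u = r\sigma$ and $t|_p = r_p\sigma$.

Let $W$ be the set of variables of $\ell$ that occur in no $\ell|_p$ with
$p \in P_0$. For $x \in W$, let $p_x$ be the unique position of $x$ in
$\ell$. Since $P$ is parallel, every position in $P \setminus P_0$ lies at
or below some $p_x$ with $x \in W$. Define $x\tau = t|_{p_x}$ for $x \in W$
and $x\tau = x\sigma$ otherwise. Then $\sigma \pto_X \tau$ and
$t = (\ell[r_p]_{p \in P_0})\tau$.

If $P_0$ is empty, then $t = \ell\tau \to r\tau \pfrom_X r\sigma = u$. If
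$P_0 = \{\epsilon\}$ and the two rules are variants, then $t = u$. In both
cases (a) holds.

Otherwise, let $E = \{\ell_p \approx \ell|_p\}_{p \in P_0}$. The
substitution $\sigma$ unifies $E$. So does $\tau$, because no variable of
$W$ occurs in $E$. An idempotent most general unifier $\delta$ of $E$
therefore satisfies $\sigma = \delta\sigma$ and $\tau = \delta\tau$. The
parallel critical peak given by $\delta$ has $s_0\sigma = \ell\sigma = s$,
$u_0\sigma = r\sigma = u$, and $t_0\tau = (\ell[r_p]_{p \in P_0})\tau = t$.
The last claim follows in the same way, since $\sigma$ unifies each single
equation of $E$.
\end{proof}

\begin{thm}
\label{thm:rank}
Let $\RR$ be a left-linear TRS, $\CC \subseteq \RR$ a confluent subsystem,
and $\DD$ a set of critical peaks that complements $\CC$. If there is a rank
function $\rho$ for $\RR$ such that all members of $\DD$ are descending for
$\rho$ and $\CC$, then $\RR$ is confluent.
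\end{thm}

\begin{proof}
Let $I$ consist of the values of $\rho$ and a new least element $\bot$.
Define $\pto_\bot$ as $\pto_\CC$. For $\alpha \neq \bot$, define
$s \pto_\alpha t$ if $s \pto^P_\RR t$ for some $P$ such that
$\rho(s|_p) \leqslant \alpha$ for all $p \in P$. Each $\pto_\alpha$ is
reflexive. As labels depend only on the redexes,
\begin{equation}
\label{eq:context}
s_1 \pto_\alpha t_1, \dots, s_n \pto_\alpha t_n
\quad\text{implies}\quad
f(s_1,\dots,s_n) \pto_\alpha f(t_1,\dots,t_n).
\end{equation}
The relation $\pto_\bot$ is confluent, and the union of all $\pto_\alpha$
lies between $\to_\RR$ and $\to_\RR^*$. Write $\pconv$ for
${\pto} \cup {\pfrom}$. By Theorem~\ref{thm:ddc}, it suffices to show that
every peak $t \pfrom^P_\alpha s \pto^Q_\beta u$ with
$(\alpha,\beta) \neq (\bot,\bot)$ satisfies
\begin{equation}
\label{eq:goal}
t \pconv^*_{\curlyvee\alpha} \cdot \pto_\beta \cdot \pconv^*_\bot \cdot
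\pfrom_\alpha \cdot \pconv^*_{\curlyvee\beta} u .
\end{equation}
This conversion is decreasing because $\bot \in \curlyvee\alpha\beta$. We
use structural induction on $s$ and distinguish three cases.
\begin{enumerate}
\item
If $P$ or $Q$ is empty, then $t \pto_\beta u$ or $t \pfrom_\alpha u$.

\item
Suppose that $P$ or $Q$ is $\{\epsilon\}$. Since \eqref{eq:goal} is
symmetric, we may assume $Q = \{\epsilon\}$. If also $P = \{\epsilon\}$, we
may further assume $\beta \neq \bot$. Let $\ell \to r$ be the rule of the
right step. If $\beta = \bot$, this rule is in $\CC$, and otherwise
$\rho(s) \leqslant \beta$. We apply Lemma~\ref{lem:peak}, noting that
${\pto_X} \subseteq {\pto_\alpha}$.
\begin{itemize}
\item
Suppose that (a) holds. The case $t = u$ is trivial. Otherwise
$t \to^\epsilon v \pfrom_\alpha u$ by the rule $\ell \to r$. Either
$\beta = \bot$ and the rule is in $\CC$, or
$\rho(t) \leqslant \rho(s) \leqslant \beta$. In both cases
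$t \pto_\beta v$.
\item
Suppose that (b) holds and $\Gamma$ contains no member of $\DD$. Then
$t_0 \conv^*_\CC u_0$, and so
\[
t = t_0\tau \pconv^*_\bot u_0\tau \pfrom_\alpha u_0\sigma = u .
\]
\item
Suppose that (b) holds and $\Gamma$ contains a member of $\DD$ at $p$. By
Definition~\ref{def:complement}(i), either $P = \{\epsilon\}$ or
$\ell \to r \notin \CC$. In both cases $\beta \neq \bot$, so
$\rho(s) \leqslant \beta$. Let $t' = s[t|_p]_p$. As
$t' \leftarrow s \to u$ is an instance of a descending peak, $t'$ and $u$
are connected by steps below $\rho(s)$. Each of them has a label in
$\curlyvee\beta$. Contracting the redexes at $P \setminus \{p\}$ in $t'$
gives
\[
t \pfrom_\alpha t' \pconv^*_{\curlyvee\beta} u .
\]
\end{itemize}

\item
Otherwise $s = f(s_1,\dots,s_n)$, $t = f(t_1,\dots,t_n)$, and
$u = f(u_1,\dots,u_n)$, with $t_i \pfrom_\alpha s_i \pto_\beta u_i$ for all
$i$. The induction hypothesis gives a conversion of the form \eqref{eq:goal}
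for each argument. By \eqref{eq:context} and reflexivity, these combine,
segment by segment, into one for $t$ and $u$. \qedhere
\end{enumerate}
\end{proof}

\section{Context-Sensitive Termination}
\label{sec:main}

We now obtain rank functions from termination. Two lemmas are needed. Both
involve an auxiliary TRS $\PP$, which is $\RR$ itself in this section and a
critical pair system in the next.

\begin{lem}
\label{lem:descending}
Let $\RR$ and $\PP$ be TRSs such that ${\cs_\PP}/{\to_\RR}$ terminates, and
let $\CC \subseteq \RR$. There is a rank function $\rho$ for $\RR$ such that
a critical peak $t \leftarrow s \to u$ of $\RR$ is descending for $\rho$ and
$\CC$ whenever
\begin{itemize}
\item $s \cs_\PP t$ and $s \cs_\PP u$, and
\item $t$ and $u$ are joinable by ${\cs_\RR} \cup {\to_\CC}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\succ$ be the terminating relation $\to_\RR^* \cdot \cs_\PP$, and
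define
\[
\rho(s) = \sup \{ \rho(t) + 1 \mid s \succ t \}.
\]
If $s \to_\RR s'$, then $s' \succ t$ implies $s \succ t$. So $\rho$ is a
rank function.

We claim that $\rho(w|_p) \leqslant \rho(w)$ for every term $w$ and active
position $p$, and use induction on $\rho(w|_p)$. If $w|_p \succ v$, then
$w \succ w[v]_p$, and $p$ is active in $w[v]_p$. The induction hypothesis
gives $\rho(v) \leqslant \rho(w[v]_p) < \rho(w)$. Taking the supremum over
$v$ proves the claim.

Now consider a peak as in the statement and a substitution $\sigma$. From
$s\sigma \cs_\PP t\sigma$ and $s\sigma \cs_\PP u\sigma$ we see that
$t\sigma$ and $u\sigma$ have rank less than $\rho(s\sigma)$. Hence so does
every term in the instantiated joining sequences. By the claim, every active
step in these sequences contracts a redex of rank less than $\rho(s\sigma)$.
The other steps are $\CC$-steps.
\end{proof}

For canonical maps, frozen steps have no influence on the termination of
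active steps. The case $\PP = \RR$ of the next lemma is close to Lucas'
results on top-termination and productivity~\cite{L02,L15}. The proof is a
commutation argument in the style of~\cite{BD86}.

\begin{lem}
\label{lem:postpone}
Let $\RR$ and $\PP$ be left-linear TRSs, and let $\mu$ be canonical for
both. If ${\cs_\PP}/{\cs_\RR}$ terminates, then so does
${\cs_\PP}/{\to_\RR}$.
\end{lem}

\begin{proof}
We first show the following inclusion for $\TS \in \{\RR,\PP\}$:
\begin{equation}
\label{eq:postpone}
{\pto_\RR \cdot \cs_\TS} \;\subseteq\;
{\cs_\RR^* \cdot \cs_\TS \cdot \pto_\RR}.
\end{equation}
Let $s \pto^Q_\RR t \cs_\TS u$, where $t|_q = \ell\tau$ and
$u = t[r\tau]_q$ for an active position $q$ and a rule $\ell \to r$ of
$\TS$. Since $Q$ is parallel, the contractions at $Q$ do not change the
level of any position in $Q$. Performing the active ones first gives
$s \cs_\RR^* s' \pto^{Q'}_\RR t$, where all positions in $Q'$ are frozen in
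$t$.

Let $o \in \FPos(\ell)$. As $\mu$ is canonical, $qo$ is active in $t$, so no
prefix of $qo$ belongs to $Q'$. Hence $s'$ and $t$ have the same symbols at
$qo$ and above it. It follows that $q$ is active in $s'$. By linearity of
$\ell$, it also follows that $s'|_q = \ell\sigma$ for some
$\sigma \pto_\RR \tau$. The positions of $Q'$ that are not below $q$ are
parallel to $q$. Therefore $s' \cs_\TS s'[r\sigma]_q \pto_\RR u$, which
proves \eqref{eq:postpone}.

Let $\sqsupset$ be the terminating relation $\cs_\RR^* \cdot \cs_\PP$.
Repeated use of \eqref{eq:postpone} gives
${\pto_\RR \cdot \sqsupset} \subseteq {\sqsupset \cdot \pto_\RR}$, and thus
${\to_\RR^* \cdot \sqsupset} \subseteq {\sqsupset \cdot \to_\RR^*}$. Call a
term \emph{bad} if it starts an infinite sequence of
$(\to_\RR^* \cdot \cs_\PP)$-steps. If $s$ is bad, then
$s \to_\RR^* \cdot \sqsupset t$ for some bad $t$. Hence
$s \sqsupset s' \to_\RR^* t$ for some $s'$, and $s'$ is bad too. Since
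$\sqsupset$ terminates, there is no bad term.
\end{proof}

We can now answer Problem~\ref{prob:GL}.

\begin{thm}
\label{thm:main}
Let $\mu$ be canonical for a left-linear TRS $\RR$. If $\RR$ is
$\mu$-terminating and its critical pairs are $\mu$-joinable, then $\RR$ is
confluent.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:postpone} with $\PP = \RR$, the relation
${\cs_\RR}/{\to_\RR}$ terminates. Take the rank function of
Lemma~\ref{lem:descending} for $\PP = \RR$ and $\CC = \varnothing$. Since
$\mu$ is canonical, both steps of every critical peak are active. Since the
critical pairs are $\mu$-joinable, every critical peak is descending. Now
Theorem~\ref{thm:rank} applies to the empty subsystem and the set of all
critical peaks.
\end{proof}

\begin{exa}[Continued from Example~\ref{ex:from}]
\label{ex:from2}
Let $\mu$ freeze the second argument of $:$ and nothing else. This map is
canonical. Following~\cite{L05}, we interpret the symbols over the
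non-negative rationals:
\[
[\m{s}](x) = [\m{p}](x) = [\m{hd}](x) = x + 1, \quad
[\m{tl}](x) = 2x + 1, \quad
[\m{from}](x) = 2x + 4, \quad
[:](x,y) = x + \tfrac{y}{2}.
\]
Each rule lowers the value by at least $1$, and each active argument has a
coefficient of at least $1$. So $\RR$ is $\mu$-terminating.

There are four critical pairs. The two between rules~4 and~5 are trivial.
The two with root rule~6 are $\mu$-joinable:
\begin{align*}
\m{hd}(\m{s}(x) : \m{from}(\m{s}(\m{s}(x))))
& \cs \m{s}(x) \csfrom^* \m{s}(\m{hd}(\m{from}(x))),
\\
\m{hd}(\m{from}(x))
& \cs^* x \csfrom^* \m{s}(\m{hd}(\m{from}(\m{p}(x)))).
\end{align*}
Hence $\RR$ is confluent by Theorem~\ref{thm:main}.
\end{exa}

In contrast to level-decreasingness, $\mu$-joinability cannot be weakened to
ordinary joinability. A variation of the usual counterexample to Newman's
Lemma without termination shows this.

\begin{exa}
\label{ex:plain}
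Let $\mu(\m{f}) = \varnothing$, and consider the rules
\[
\m{b} \to \m{f}(\m{c}), \quad \m{c} \to \m{f}(\m{b}), \quad
\m{b} \to \m{d}, \quad \m{c} \to \m{e}, \quad
\m{d} \to \m{f}(\m{d}), \quad \m{e} \to \m{f}(\m{e}).
\]
The map is canonical and the system is $\mu$-terminating. Its critical pairs
join at $\m{f}(\m{f}(\m{d}))$ and $\m{f}(\m{f}(\m{e}))$. However, the
reducts $\m{d}$ and $\m{f}(\m{e})$ of $\m{b}$ are not joinable.
\end{exa}

\section{Critical Pair Systems}
\label{sec:cps}

Example~\ref{ex:plain} rules out arbitrary frozen steps in joining
sequences. Frozen steps of a confluent subsystem are nevertheless harmless.
Moreover, only the steps of selected critical peaks have to terminate.

\begin{defi}
For a set $\DD$ of critical peaks, let
\[
\CPS(\DD) = \{ s \to t,\ s \to u \mid (t \leftarrow s \to u) \in \DD \}.
\]
\end{defi}

\begin{thm}
\label{thm:cps}
Let $\RR$ be a left-linear TRS, $\CC \subseteq \RR$ a confluent subsystem,
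$\DD$ a set of critical peaks that complements $\CC$, and $\mu$ any
replacement map. Then $\RR$ is confluent if
\begin{enumerate}
\item[(a)] the ends of every peak in $\DD$ are joinable by
${\cs_\RR} \cup {\to_\CC}$, and
\item[(b)] ${\cs_{\CPS(\DD)}}/{\to_\RR}$ terminates.
\end{enumerate}
If $\mu$ is canonical for $\RR$, then (b) is equivalent to termination of
${\cs_{\CPS(\DD)}}/{\cs_\RR}$.
\end{thm}

\begin{proof}
Let $\PP = \CPS(\DD)$. For each peak $t \leftarrow s \to u$ in $\DD$, the
steps $s \to_\PP t$ and $s \to_\PP u$ are root steps, hence active. By
Lemma~\ref{lem:descending}, all members of $\DD$ are descending for one rank
function. So Theorem~\ref{thm:rank} applies.

For the last claim, consider the source $s$ of a critical peak at position
$p$. It is the superposition of two linear left-hand sides $\ell$ and
$\ell_p$ without common variables. Therefore $s$ is linear, and each of its
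function positions is in $\FPos(\ell)$ or has the form $pq$ with
$q \in \FPos(\ell_p)$. If $\mu$ is canonical for $\RR$, all these positions
are active. Thus $\PP$ is left-linear and $\mu$ is canonical for it, and
Lemma~\ref{lem:postpone} gives one direction. The other follows from
${\cs_\RR} \subseteq {\to_\RR}$.
\end{proof}

Theorem~\ref{thm:cps} has three notable special cases.
\begin{itemize}
\item
Let $\CC$ be empty, let $\DD$ consist of all critical peaks, and let $\mu$
be canonical. Then ${\cs_{\CPS(\DD)}} \subseteq {\cs_\RR}$, so
Theorem~\ref{thm:main} is recovered.
\item
With the same $\CC$ and $\DD$ and no frozen arguments, we obtain the
criterion of Hirokawa and Middeldorp~\cite{HM11}: a left-linear, locally
confluent TRS is confluent if ${\to_{\CPS(\DD)}}/{\to_\RR}$ terminates.
\item
With $\DD = \varnothing$, we obtain \cite[Theorem~5.4]{SH24}: a left-linear
TRS is confluent if all its parallel critical pairs are convertible in a
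confluent subsystem.
\end{itemize}

\begin{exa}[Continued from Example~\ref{ex:from2}]
Extend the TRS by the rules
\begin{align*}
7\colon\ & x + y \to y + x &
8\colon\ & \m{fib}(x,y) \to x : \m{fib}(y, x + y) \\
&&
9\colon\ & \m{fib}(x,y) \to x : \m{fib}(y, y + x)
\end{align*}
Because of rule~7, the result is not $\mu$-terminating for any $\mu$. Again
we freeze only the second argument of $:$. Let $\CC = \{7\}$, which is
orthogonal, and let $\DD$ consist of the four critical peaks of rules~1
to~6. The only parallel critical peaks that contain no member of $\DD$ are
the overlays of rules~8 and~9. A frozen $\CC$-step closes them, so $\DD$
complements $\CC$.

Condition~(a) was checked in Example~\ref{ex:from2}. For (b), extend the
interpretation by $[+](x,y) = x + y$ and $[\m{fib}](x,y) = 2x + 2y + 2$. No
rewrite step raises the value, and every active $\CPS(\DD)$-step lowers it
by at least $1$. Hence the extended TRS is confluent.

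The restriction to active steps in (b) is essential here. Rule~1 makes
infinitely many copies of its argument. So no non-empty TRS terminates
relative to this system when steps are counted at all positions.
\end{exa}

\section{Convective Replacement Maps}
\label{sec:convective}

Theorem~\ref{thm:vO} admits convective maps, which Theorem~\ref{thm:main}
does not. We first strengthen Theorem~\ref{thm:vO} by removing termination.
The result is again compositional, with the subrelation $\cs_\RR$ in the
role of the subsystem. As in~\cite{vO23}, we rewrite the layers of a term
from the inside out. We use a relation for this, so that normal forms are
not needed.

\begin{defi}
The relations $\fro$ and $\lay$ are defined by recursion on the source term:
\begin{itemize}
\item $x \fro x$ for every variable $x$;
\item $f(s_1,\dots,s_n) \fro f(t_1,\dots,t_n)$ if $s_i \fro t_i$ for all
$i \in \mu(f)$ and $s_i \lay t_i$ for all $i \notin \mu(f)$;
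\item $s \lay t$ if $s \fro \cdot \cs^* t$.
\end{itemize}
\end{defi}

Both relations are reflexive, and we have ${\fro} \subseteq {\lay}$ and
${\lay \cdot \cs^*} \subseteq {\lay}$. If $s_i \lay t_i$ for all $i$, then
$f(s_1,\dots,s_n) \lay f(t_1,\dots,t_n)$, because the final $\cs$-steps of
the active arguments can be performed last. Consequently
${\to} \subseteq {\lay} \subseteq {\to^*}$.

\begin{lem}
\label{lem:layer}
If $\mu$ is convective for a left-linear TRS, then
${\csfrom \cdot \fro} \subseteq {\lay \cdot \csfrom}$.
\end{lem}

\begin{proof}
Let $\ell$ be a left-hand side and $w = \ell|_p$ one of its subterms. We
claim the following. If $w\sigma \fro v$, or if $p$ is frozen in $\ell$ and
$w\sigma \lay v$, then $v = w\tau$ for some $\tau$ with $x\sigma \lay x\tau$
for all $x \in \Var(w)$.

We use induction on $w$. The variable case is trivial, so let
$w = f(w_1,\dots,w_n)$.
\begin{itemize}
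\item
Suppose $w\sigma \fro v$. The position $p \cdot i$ is frozen for each
$i \notin \mu(f)$, so the induction hypothesis applies to every argument. By
linearity, the resulting substitutions can be merged.
\item
Suppose that $p$ is frozen and $w\sigma \fro v' \cs^* v$. By the first item,
$v' = w\tau'$ for a suitable $\tau'$. All positions of $\ell$ at or below
$p$ are frozen. By convectivity, no instance of $w$ has a redex at a
function position of $w$. So, by linearity, each step of $v' \cs^* v$ leads
to another instance of $w$ and is an active step in the image of one
variable. The claim follows from ${\lay \cdot \cs} \subseteq {\lay}$.
\end{itemize}

Now let $u \csfrom s \fro t$. We use induction on the position of the left
step. If it is the root, then $s = \ell\sigma$ and $u = r\sigma$ for a rule
$\ell \to r$. The claim gives $t = \ell\tau$ and
$u \lay r\tau \csfrom t$. Otherwise $s = f(s_1,\dots,s_n)$ and
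$t = f(t_1,\dots,t_n)$, and the left step is $s_i \cs u_i$ for some
$i \in \mu(f)$. Since $s_i \fro t_i$, the induction hypothesis gives
$u_i \lay v_i \csfrom t_i$. Then
$u \lay f(t_1,\dots,v_i,\dots,t_n) \csfrom t$.
\end{proof}

\begin{thm}
\label{thm:lift}
Let $\mu$ be convective for a left-linear TRS $\RR$. If $\cs_\RR$ is
confluent, then $\RR$ is confluent.
\end{thm}

\begin{proof}
Suppose $u \csfrom s \fro s' \cs^* t$. Lemma~\ref{lem:layer} gives
$u \lay v \csfrom s'$, and confluence of $\cs$ gives
$v \cs^* w \csfrom^* t$. Hence $u \lay w \csfrom^* t$. By iteration,
\begin{equation}
\label{eq:strip}
{\csfrom^* \cdot \lay} \;\subseteq\; {\lay \cdot \csfrom^*}.
\end{equation}

We show by induction on $s$ that both $\fro$ and $\lay$ have the diamond
property at $s$. For $\fro$, this is trivial if $s$ is a variable, and
otherwise follows from the induction hypotheses for the arguments. For
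$\lay$, consider
\[
t \csfrom^* t' \frofrom s \fro u' \cs^* u .
\]
We have just seen that $t' \fro v \frofrom u'$ for some $v$. By
\eqref{eq:strip}, there are $v_1$ and $v_2$ with
$t \lay v_1 \csfrom^* v \cs^* v_2 \layfrom u$. Confluence of $\cs$ gives
$v_1 \cs^* w \csfrom^* v_2$ for some $w$, and so $t \lay w \layfrom u$.

Since ${\to} \subseteq {\lay} \subseteq {\to^*}$, the TRS is confluent.
\end{proof}

Consider now a left-linear, $\mu$-terminating TRS with $\mu$-joinable
critical pairs, where $\mu$ is convective. It is confluent if $\mu$ is
canonical (Theorem~\ref{thm:main}). It is also confluent if no rule freezes
an active variable (Theorem~\ref{thm:vO}). These two conditions cannot both
be given up.

\begin{thm}
\label{thm:counter}
There are a finite left-linear TRS $\RR$ and a convective replacement map
$\mu$ such that $\RR$ is $\mu$-terminating and all its critical pairs are
$\mu$-joinable, but $\RR$ is not confluent.
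\end{thm}

\begin{proof}
Let $\RR$ consist of the rules
\begin{align*}
1\colon\ & \m{a} \to \m{0} &
4\colon\ & \m{h}(x,\m{0}) \to \m{w}(x,\m{a}) &
7\colon\ & \m{w}(x,\m{0}) \to \m{c} \\
2\colon\ & \m{f}(x) \to \m{h}(x,x) &
5\colon\ & \m{k}(x,y) \to \m{w}(x,y) &
8\colon\ & \m{g}(y) \to \m{b} \\
3\colon\ & \m{h}(x,\m{a}) \to \m{k}(x,\m{a}) &
6\colon\ & \m{w}(\m{0},y) \to \m{g}(y) &
9\colon\ & \m{g}(\m{0}) \to \m{f}(\m{a})
\end{align*}
Let $\mu(\m{f}) = \{1\}$, $\mu(\m{h}) = \mu(\m{k}) = \{2\}$, and
$\mu(\m{w}) = \mu(\m{g}) = \varnothing$. The sequences
\begin{align*}
\m{f}(\m{a}) & \cs \m{f}(\m{0}) \cs \m{h}(\m{0},\m{0})
\cs \m{w}(\m{0},\m{a}) \cs \m{g}(\m{a}) \cs \m{b},
\\
\m{f}(\m{a}) & \cs \m{h}(\m{a},\m{a}) \cs \m{k}(\m{a},\m{a})
\cs \m{k}(\m{a},\m{0}) \cs \m{w}(\m{a},\m{0}) \cs \m{c}
\end{align*}
end in different normal forms, so $\RR$ is not confluent.

Up to symmetry of overlays there are three critical peaks. Their steps are
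active and their ends are $\mu$-joinable:
\begin{itemize}
\item
$\m{h}(x,\m{0}) \csfrom \m{h}(x,\m{a}) \cs \m{k}(x,\m{a})$ joins at
$\m{w}(x,\m{a})$.
\item
$\m{g}(\m{0}) \csfrom \m{w}(\m{0},\m{0}) \cs \m{c}$ is closed by
$\m{g}(\m{0}) \cs \m{f}(\m{a}) \cs^* \m{c}$.
\item
$\m{f}(\m{a}) \csfrom \m{g}(\m{0}) \cs \m{b}$ is closed by
$\m{f}(\m{a}) \cs^* \m{b}$.
\end{itemize}

It remains to show $\mu$-termination. Call a term \emph{tame} if none of its
active arguments starts an infinite $\cs$-sequence. In every rule, an active
argument of the right-hand side is $\m{a}$ or an active argument of the
left-hand side. Hence $\cs$ preserves tameness.

Suppose that an infinite $\cs$-sequence exists, and take one with a smallest
initial term. That term is tame, so all terms of the sequence are, and the
sequence has infinitely many root steps. A root step by any of rules~1 to~8
lowers the root symbol in the order
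$\m{f} > \m{h} > \m{k} > \m{w} > \m{g} > \m{a} > \m{0}, \m{b}, \m{c}$.
Therefore rule~9 is applied at the root infinitely often, which gives
$\m{f}(\m{a}) \cs^* \m{g}(\m{0})$. But the $\cs^*$-reducts of
$\m{f}(\m{a})$ are exactly the terms in the two sequences above together
with $\m{h}(\m{a},\m{0})$ and $\m{w}(\m{a},\m{a})$. This is a contradiction.
\end{proof}

The step that fails in this example is Lemma~\ref{lem:postpone}. The frozen
step $\m{w}(\m{a},\m{0}) \to \m{w}(\m{0},\m{0})$ creates an active redex,
and it closes a cycle through $\m{g}(\m{0})$ and $\m{f}(\m{a})$.

\section{Conclusion}
\label{sec:conclusion}

We proved that the generalized Newman's Lemma of Gramlich and Lucas holds
without level-decreasingness, and gave it a compositional form. For
convective maps, confluence of context-sensitive rewriting suffices on its
own, whereas context-sensitive termination with $\mu$-joinable critical
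pairs does not. We close with related work and some questions that remain.

\paragraph{Labelings.}
The use of a least label for a confluent subsystem and the case analysis in
Theorem~\ref{thm:rank} come from~\cite{SH24}. Labeling steps by terms goes
back to van Oostrom~\cite{vO08} and was combined with relative termination
in~\cite{HM11}. What we add is a rank that no step increases, but that is
required to bound the ranks of active subterms only.

\paragraph{Critical pair systems.}
Theorem~\ref{thm:cps} does not include \cite[Theorem~7.6]{SH24} as a special
case. That theorem needs termination in all contexts, but it has no
counterpart of condition~(i) in Definition~\ref{def:complement}. Our proof
uses this condition because a root step with the least label gives no bound
on the rank of its redex. We do not know whether the condition can be
removed from Theorem~\ref{thm:cps}.

\paragraph{The Z-property.}
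Under the hypotheses of Theorem~\ref{thm:vO}, van Oostrom~\cite{vO23} proves
the Z-property, which is stronger than confluence.
Theorems~\ref{thm:main} and~\ref{thm:lift} establish confluence only. We
leave open whether the hypotheses of Theorem~\ref{thm:main} imply the
Z-property. For canonical maps and normalizing systems, the conclusion of
Theorem~\ref{thm:lift} was already known, see~\cite{L20}.

\paragraph{Automation.}
The tool \textsf{CONFident}~\cite{GLV24} uses context-sensitive rewriting to
prove confluence. For a finite $\mu$-terminating TRS, $\mu$-joinability is
decidable. So Theorem~\ref{thm:main} needs the same proof obligations as
Theorem~\ref{thm:GL}, minus one syntactic test. We have not implemented the
criteria.

\end{document}
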